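\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{eg}[subsubsection]{Example}
\newtheorem{para}[subsubsection]{}
\numberwithin{equation}{section}

\title{Tame covers of projective space}
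\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every smooth projective curve over an algebraically closed field is a tamely ramified cover of the projective line. We show that the analogous statement fails in characteristic $p$ in every dimension $n\ge p$. The obstructions are an integrality theorem for tame morphisms and, for surfaces in characteristic two, a parity formula for covers with odd ramification. For curves over an arbitrary field of characteristic two, we give a necessary and sufficient condition for a tame morphism to the line to exist, and we answer a question of Kedlaya, Litt and Witaszek on the Brauer classes that obstruct it.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $C$ be a smooth projective curve over an algebraically closed field $k$ of characteristic $p>0$. Fulton \cite{Fu69} showed that for odd $p$ there is a finite morphism
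\[
f:C\rightarrow\PP^1
\]
whose ramification indices are at most $2$. Such a morphism is tame, so it behaves like a branched cover of Riemann surfaces. For $p=2$ an index equal to $2$ is wild, and the existence of a tame morphism was proved only fifty years later, by Sugiyama and Yasuda \cite{SY}.

Noether normalization presents any projective variety of dimension $n$ as a finite cover of $\PP^n$. Can this cover always be chosen tame when the variety is smooth?

Our first result is that it cannot, in any characteristic. We use the weakest of the notions of tameness compared by Kerz and Schmidt \cite{KS}: the \'etale part of the cover should become tame after pullback to any curve.

\begin{thmx}[Propositions \ref{prop-odd}, \ref{prop-even}, \ref{prop-surface}]\label{thmA}
Let $k$ be algebraically closed of characteristic $p$, and let $n\ge p$. The following smooth projective varieties of dimension $n$ admit no finite tame morphism to $\PP^n$:
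\begin{enumerate}
\item for $p$ odd, the blow-up of $\PP^n$ along a linear subspace of codimension two;
\item for $p=2$ and $n\ge3$, the product $\PP^2\times\PP^{n-2}$;
\item for $p=n=2$ and $k$ uncountable, a very general complete intersection of a quadric and a sextic in $\PP^4$.
\end{enumerate}
\end{thmx}

In particular, the theorem of Sugiyama and Yasuda does not extend to any dimension greater than one.

The results previously available in higher dimensions are positive. If wild ramification is allowed, Kedlaya \cite{Ke} confines the branch locus to one hyperplane. If $n\le3$ and $p>n+1$, a general projection of a sufficiently positive embedding has local degrees at most $n+1$, so it is tame (see \cite{Ro} on generic projections). When $p$ is large compared with $n$, projections with local degrees less than $p$ are constructed in \cite{JS} after a birational modification. On the negative side, Schr\"oer \cite{Sc} observed that the ramification divisor of a tame cover of curves in characteristic two is even. The same observation proves (2) for odd $n$. We know of no earlier obstruction over an algebraically closed field for $p$ odd or $n$ even.

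Cases (1) and (2) follow from a general constraint on tame morphisms.

\begin{thmx}[Theorem \ref{thm-integrality}]\label{thmB}
Let $f:X\rightarrow Y$ be a finite tame morphism between smooth projective varieties of the same dimension over an algebraically closed field of characteristic $p$. Then
\[
\int_X\ch(\xi)\,f^*\td(Y)\in\ZZ_{(p)}\qquad\text{for all }\xi\in K_0(X).
\]
\end{thmx}

For \'etale $f$, this follows from the Hirzebruch--Riemann--Roch formula. The theorem says that tame ramification does not introduce $p$ into the denominator. It is in the spirit of the integrality theorems of Atiyah and Hirzebruch \cite{AH} and of the work of Fulton and MacPherson on covering maps \cite{FM}.

Case (3) needs a finer invariant, which comes from theta characteristics. Recall that the $a$-number $a(C)$ of a curve is the dimension of its space of exact regular differentials.

\begin{thmx}[Theorem \ref{thm-parity}]\label{thmC}
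Let $f:C\rightarrow\PP^1$ be a tame cover over an algebraically closed field of characteristic two, with ramification indices $e_P$. Then
\[
\sum_{P\in C}\frac{e_P^2-1}{8}\equiv a(C)\pmod 2.
\]
\end{thmx}

Serre \cite{Se} proved a formula of this shape for complex covers with odd ramification. His formula has a third term, the obstruction to lifting the monodromy to the spin group. That term is absent in characteristic two.

The second subject of this article is the same existence problem for curves over fields which are not algebraically closed. Kedlaya, Litt and Witaszek \cite{KLW} solved it over finite fields, which leaves the infinite fields of characteristic two. When the field is perfect, they attach to a curve $X$ a collection of conic bundles, and prove that a tame morphism exists if and only if one of these bundles is trivial. They leave the following question open \cite[\S1]{KLW}:

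\medskip

\emph{``When $X$ is ordinary, this collection is reduced to a single bundle. In the general case, we do not know whether different bundles in the collection represent the same Brauer class.''}

\medskip

The answer is negative.

\begin{thmx}[Theorem \ref{thm-classes}]\label{thmD}
Over the perfect closure of $\FF_2(z)$, the conic bundles attached to the genus two curve $y^2+y=x^3+x^{-1}$ represent infinitely many different Brauer classes, including the trivial class. No curve of smaller genus over a perfect field has two different classes.
\end{thmx}

The conic bundles are indexed by \emph{projective structures} $\sigma$ on the curve $C$, which we define in \S\ref{sec-structures}. They make sense over any field, as bundles over the second Frobenius twist $C'$ of $C$. When the Brauer class $\beta(\sigma)$ vanishes, the bundle is the projectivization of a vector bundle, whose determinant defines a class $\delta(\sigma)\in\Pic(C')/2$. These two invariants decide the problem over every field.

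\begin{thmx}[Theorem \ref{thm-criterion}]\label{thmE}
A smooth projective geometrically connected curve $C$ over a field of characteristic two admits a tame morphism to $\PP^1$ if and only if it carries a projective structure $\sigma$ such that $\beta(\sigma)=0$ and $\delta(\sigma)$ lies in the image of the norm map $\Pic(C)\rightarrow\Pic(C')/2$.
\end{thmx}

Over a perfect field the second condition is automatic, and we recover the criterion of \cite{KLW}. Over an imperfect field it is a further obstruction, which can be nonzero even when the Brauer class and Schr\"oer's obstruction both vanish (Example \ref{eg-elliptic}).

\subsection*{Structure of the article}

Part 1 treats higher dimensions and Part 2 treats curves over arbitrary fields. Neither part uses the other.

In \S\ref{sec-integrality}, we prove Theorem \ref{thmB}. The main step shows that a tame cover becomes \'etale after an alteration of degree prime to $p$, followed by normalization. The altered base may be singular, but the Riemann--Roch theorem for singular varieties is enough to conclude. Cases (1) and (2) of Theorem \ref{thmA} follow by computation.

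In \S\ref{sec-parity}, we prove Theorem \ref{thmC} by applying Mumford's parity argument \cite{Mu} to a quadratic form on the Frobenius direct image of a theta characteristic. We deduce case (3) by restricting a cover of $\PP^2$ to a line.

In \S\ref{sec-statements}, we define $\beta$ and $\delta$ and state Theorems \ref{thmD} and \ref{thmE}. Their proofs are given in \S\ref{sec-proofs}.

Some questions remain. Theorem \ref{thmB} gives no obstruction when $n<p$, and we do not know whether every smooth projective surface in characteristic three is a tame cover of $\PP^2$. Our surface in characteristic two is not defined over $\overline{\FF}_2$. Also, the varieties in (1) and (2) are rational, so we say nothing about tame covers of $\PP^n$ up to birational equivalence.

\part{Higher dimensions}

\section{Integrality}\label{sec-integrality}

This section proves Theorem \ref{thmB}. We state it in \S\ref{sec-tameness}, construct the alteration in \S\ref{sec-free}, and complete the proof in \S\ref{sec-rr}. The applications are in \S\ref{sec-examples}.

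Throughout Part 1, the field $k$ is algebraically closed of characteristic $p>0$, and varieties are integral.

\subsection{Tameness}\label{sec-tameness}

\begin{para}
Valuations of a function field are assumed trivial on $k$. A valuation is \emph{divisorial} if it is the order of vanishing along a prime divisor on some normal model. This property is preserved by restriction and prolongation along finite field extensions.

Let a finite group $G$ act faithfully on a function field $M$ over $k$, and let $w$ be a valuation of $M$ with residue field $\kappa(w)$. The \emph{inertia group} $I_w$ consists of those $g\in G$ such that $a$ and $ga$ have the same residue in $\PP^1(\kappa(w))$ for all $a\in M$.
\end{para}

\begin{para}
Let $f:X\rightarrow Y$ be a finite surjective morphism of smooth projective varieties. We call $f$ \emph{tame} if $k(X)/k(Y)$ is separable and, for every divisorial valuation $w$ of its Galois closure, the order of $I_w$ is prime to $p$.

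This is divisor-tameness of the \'etale part of $f$. By \cite[Theorems 1.1 and 1.2]{KS}, it is equivalent to tameness after pullback to curves, and it is implied by both valuation-tameness and numerical tameness.
\end{para}

\begin{thm}\label{thm-integrality}
If $f:X\rightarrow Y$ is tame, then $\int_X\ch(\xi)\,f^*\td(Y)$ belongs to $\ZZ_{(p)}$ for every $\xi\in K_0(X)$.
\end{thm}

\subsection{Free models}\label{sec-free}

\begin{para}
We shall use Temkin's inseparable local uniformization \cite[Theorem 1.3.2]{Te}. It asserts that for every valuation of a function field $M_0$ over $k$, there are a finite purely inseparable extension $M_0'/M_0$ and a smooth variety with function field $M_0'$ on which the prolonged valuation has a center. This theorem was previously applied to questions of tameness by Kindler \cite{Ki}.
\end{para}

\begin{prop}\label{prop-free}
Let a finite group $S$ act faithfully on a normal projective variety $\widetilde Y$ with function field $M$. Assume that $I_w=1$ for every divisorial valuation $w$ of $M$. Then there is an equivariant birational morphism $\widetilde Z\rightarrow\widetilde Y$, where $\widetilde Z$ is a normal projective variety on which $S$ acts freely.
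\end{prop}

\begin{proof}
We first show that $I_w=1$ for \emph{every} valuation $w$. Put $M_0=M^S$. Apply Temkin's theorem to $w|_{M_0}$, obtaining an extension $M_0'$ and a smooth variety $T$. The field $M'=M\otimes_{M_0}M_0'$ is Galois over $M_0'$ with group $S$. Each element of $M'$ has a $p$-power in $M$, so valuations of $M'$ correspond bijectively to those of $M$, with the same inertia groups.

Let $T'$ be the normalization of $T$ in $M'$. By hypothesis, $T'\rightarrow T$ is \'etale in codimension one. By purity of the branch locus, it is an \'etale $S$-torsor. The group $I_w$ fixes the center of $w$ on $T'$ and acts trivially on its residue field. Hence $I_w=1$.

Next, for $g\in S\setminus\{1\}$ and $a\in M$, let $U_{g,a}$ be the set of valuations at which $a$ and $ga$ have different residues. It is open in the Riemann--Zariski space of $M$: it consists of the valuations whose center on $\PP^1\times\PP^1$, under the rational map $(a,ga)$, is off the diagonal. For fixed $g$, these sets cover the space by the first step.

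The Riemann--Zariski space is quasi-compact. There is therefore a finite $S$-stable subset $A\subset M$ such that, for each $g\ne1$, the sets $U_{g,a}$ with $a\in A$ cover it. Let $\widetilde Z$ be the normalization of the graph of the rational map $\widetilde Y\dashrightarrow(\PP^1)^A$. The group $S$ acts on $\widetilde Z$, and each $a\in A$ defines a morphism $\widetilde Z\rightarrow\PP^1$.

Suppose that $g\neq1$ fixes a closed point $z\in\widetilde Z$. Then $a(z)=(ga)(z)$ for all $a\in A$. A valuation centered at $z$ lies in no $U_{g,a}$ with $a\in A$, which is a contradiction.
\end{proof}

\begin{para}
Now let $f:X\rightarrow Y$ be tame. Let $M$ be the Galois closure of $k(X)/k(Y)$, with group $G$, and let $S\subset G$ be a Sylow $p$-subgroup. Tameness gives $I_w\cap S=1$ for all divisorial $w$. We may thus apply Proposition \ref{prop-free} to the action of $S$ on the normalization of $Y$ in $M$.

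The quotient $Z=\widetilde Z/S$ is a normal projective variety. It maps to $Y$ by a generically finite morphism $\pi$ of degree $[G:S]$, which is prime to $p$.

Let $W$ be the normalization of $Z$ in the algebra $k(X)\otimes_{k(Y)}M^S$. Every factor of this algebra embeds in $M$ over $M^S$. Hence every component of $W$ is the quotient of $\widetilde Z$ by a subgroup of $S$, and $W$ is finite \'etale over $Z$. We obtain a commutative square:
\begin{equation}\label{eq-square}
\begin{tikzcd}
W\ar[r,"r"]\ar[d,swap,"q"] & X\ar[d,"f"]\\
Z\ar[r,"\pi"] & Y.
\end{tikzcd}
\end{equation}
The morphism $f$ is flat, since it is a finite surjection of smooth varieties. The square need not be Cartesian, but it behaves like a Cartesian square on cycles.
\end{para}

\begin{lem}\label{lem-base-change}
We have $r_*q^*=f^*\pi_*$ on cycles of $Z$.
\end{lem}

\begin{proof}
Put $W_0=X\times_YZ$, with finite flat projection $q_0:W_0\rightarrow Z$. The natural finite morphism $\nu:W\rightarrow W_0$ is an isomorphism over the generic point of $Z$. By flat base change \cite[Proposition 1.7]{Fu98}, it suffices to prove that $\nu_*q^*=q_0^*$.

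Let $V\subset Z$ be a subvariety with generic point $v$, and let $w_0\in W_0$ lie over $v$. Let $R$ be the henselization of $\OO_{Z,v}$, which is a domain because $Z$ is normal. Over $R$, the scheme $W_0$ has a connected component with closed point $w_0$. This component and its preimage in $W_R$ are finite flat over $R$. They have the same rank, since they agree generically.

After division by $[\kappa(w_0):\kappa(v)]$, the two ranks are the multiplicities of $\overline{\{w_0\}}$ in $q_0^*[V]$ and in $\nu_*q^*[V]$, respectively.
\end{proof}

\subsection{Riemann--Roch}\label{sec-rr}

\begin{para}
For a projective $k$-scheme $Z$, the theorem of Baum, Fulton and MacPherson \cite[Theorem 18.3]{Fu98} provides a homomorphism $\tau_Z$ from the Grothendieck group of coherent sheaves to the rational Chow group. It has the following properties:
\begin{enumerate}
\item it commutes with proper pushforward and with \'etale pullback;
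\item $\tau_Z(\xi\otimes\alpha)=\ch(\xi)\cap\tau_Z(\alpha)$ for every vector bundle $\xi$;
\item $\tau_Z(\OO_Z)=\td(Z)\cap[Z]$ if $Z$ is smooth.
\end{enumerate}
\end{para}

\begin{proof}[Proof of Theorem \ref{thm-integrality}]
We use the square \eqref{eq-square}. Put $u=[R\pi_*\OO_Z]\in K_0(Y)$, so that $\pi_*\tau_Z(\OO_Z)=\ch(u)\td(Y)$. For $\eta\in K_0(X)$, the properties above and Lemma \ref{lem-base-change} give
\begin{align*}
\chi(W,r^*\eta)&=\int_W\ch(r^*\eta)\cap q^*\tau_Z(\OO_Z)\\
&=\int_X\ch(\eta)\cap f^*\pi_*\tau_Z(\OO_Z)
=\int_X\ch(\eta\cdot f^*u)\,f^*\td(Y).
\end{align*}
The left-hand side is an integer. By linearity, the right-hand side belongs to $\ZZ_{(p)}$ for every $\eta\in K_0(X)\otimes\ZZ_{(p)}$.

The rank of $u$ is $[G:S]$, and elements of rank zero in $K_0(Y)$ are nilpotent. Hence $u$ is invertible in $K_0(Y)\otimes\ZZ_{(p)}$. It remains to take $\eta=\xi\cdot f^*u^{-1}$.
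\end{proof}

\subsection{Examples}\label{sec-examples}

\begin{para}
Put $T(z)=z/(1-e^{-z})$. For a morphism $f:X\rightarrow\PP^n$ and $H=f^*c_1(\OO(1))$, we have $f^*\td(\PP^n)=T(H)^{n+1}$. The first denominator of $T$ divisible by $p$ yields the following congruence of intersection numbers.
\end{para}

\begin{cor}\label{cor-congruence}
Let $f:X\rightarrow\PP^n$ be tame, with $n\ge p$, and put $m=n-p+1$. For all divisor classes $\ell_1,\dots,\ell_m$ on $X$, we have
\begin{equation}\label{eq-congruence}
\ell_1\cdots\ell_m\,(\ell_1^{p-1}+\dots+\ell_m^{p-1})\equiv m\,\ell_1\cdots\ell_m\,H^{p-1}\pmod p.
\end{equation}
\end{cor}

\begin{proof}
The class $\xi=\prod_i(1-[\OO(-\ell_i)])$ has Chern character $\prod_i\ell_iT(\ell_i)^{-1}$. Write $T(z)=\sum t_jz^j$. Since $T(z)^{-1}=\sum_{j\ge0}(-z)^j/(j+1)!$, the coefficients $t_j$ are $p$-integral for $j<p-1$, and $t_{p-1}$ has $p$-adic valuation $-1$. Therefore
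\[
\int_X\ch(\xi)\,T(H)^{n+1}\equiv t_{p-1}\,\ell_1\cdots\ell_m\Big((n+1)H^{p-1}-\sum_i\ell_i^{p-1}\Big)\pmod{\ZZ_{(p)}}.
\]
We conclude by Theorem \ref{thm-integrality}, as $n+1\equiv m\pmod p$.
\end{proof}

\begin{prop}\label{prop-odd}
Let $p$ be odd and $n\ge p$. The blow-up $X$ of $\PP^n$ along a linear subspace of codimension two admits no finite tame morphism to $\PP^n$.
\end{prop}

\begin{proof}
The variety $X$ is a divisor of bidegree $(1,1)$ in $\PP^1\times\PP^n$. Its Picard group is generated by the two hyperplane classes $x$ and $y$, which satisfy $x^2=0$ and $xy^{n-1}=y^n=1$. Suppose that a tame morphism exists, and write $H=cx+dy$.

For the classes $(x,y,\dots,y)$, the congruence \eqref{eq-congruence} reads $m-1\equiv md^{p-1}$. This is impossible if $d^{p-1}\equiv1$. Hence $p\mid d$ and $m\equiv1$. Since $p-1\ge2$ and $x^2=0$, it follows that $H^{p-1}$ is divisible by $p$.

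For the classes $(y,\dots,y)$, the congruence now reads $m\equiv0$, a contradiction.
\end{proof}

\begin{prop}\label{prop-even}
Let $p=2$ and $n\ge3$. The variety $X=\PP^2\times\PP^{n-2}$ admits no finite tame morphism to $\PP^n$.
\end{prop}

\begin{proof}
Let $x$ and $y$ be the hyperplane classes of the two factors. Suppose that a tame morphism exists, and write $H=cx+dy$. Here $m=n-1$.

For the classes $(x,y,\dots,y)$, the congruence \eqref{eq-congruence} reads $1\equiv(n-1)c$. Thus $c$ is odd and $n$ is even, so $n\ge4$. For the classes $(x,x,y,\dots,y)$, it reads $n-3\equiv(n-1)d$. Thus $d$ is odd.

These parities allow us to choose integers $a$ and $b$ with
\[
2(ax+by)+(n+1)H-x-(n-3)y=0.
\]
Put $\xi=[\OO(a,b)]\,(1-[\OO(-1,0)])\,(1-[\OO(0,-1)])^{n-3}$. Then $\int_X\ch(\xi)T(H)^{n+1}$ is the coefficient of $xy$ in the power series
\[
\exp\big(ax+by+(n+1)\log T(cx+dy)-\log T(x)-(n-3)\log T(y)\big).
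\]
We have $\log T(z)=z/2-z^2/24+\cdots$. The exponent has no linear term, by the choice of $a$ and $b$. The coefficient is therefore $-(n+1)cd/12$. It does not belong to $\ZZ_{(2)}$, contradicting Theorem \ref{thm-integrality}.
\end{proof}

\section{Parity}\label{sec-parity}

In this section $p=2$. We prove Theorem \ref{thmC} in \S\ref{sec-theta} and apply it to surfaces in \S\ref{sec-surface}.

\subsection{Theta characteristics}\label{sec-theta}

\begin{para}
Let $f:C\rightarrow\PP^1$ be a tame morphism from a smooth connected projective curve. All its ramification indices $e_P$ are odd, so we may form the divisor
\[
D=\sum_P\frac{e_P-1}{2}\,P-f^*(\infty).
\]
We have $\dv(df)=2D$, so $\theta=\OO(D)$ is a square root of $\omega_C$. The exact differentials of $k(C)$ are those of the form $h^2df$. Hence $h^0(\theta)=a(C)$.
\end{para}

\begin{thm}\label{thm-parity}
We have $\sum_P(e_P^2-1)/8\equiv h^0(\theta)\pmod2$.
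\end{thm}

\begin{para}
The proof compares two lattices in a quadratic space. The comparison is Mumford's argument \cite{Mu}, which works in characteristic two provided one uses quadratic forms and not just their polar forms.

Let $B$ be a smooth connected projective curve with function field $E$. Let $U$ be an $E$-vector space of even dimension with a quadratic form $Q:U\rightarrow\Omega_{E/k}$. A vector bundle $\Lambda$ on $B$ with generic fiber $U$ is called \emph{unimodular} if $Q(\Lambda)\subset\omega_B$ and the polar form of $Q$ induces an isomorphism $\Lambda\cong\Lambda^\vee\otimes\omega_B$. By Serre duality, such a bundle has $\chi(\Lambda)=0$.
\end{para}

\begin{lem}\label{lem-mumford}
If $\Lambda$ and $\Lambda_0$ are unimodular, then $h^0(\Lambda)+h^0(\Lambda_0)$ is congruent modulo $2$ to the length of $\Lambda/(\Lambda\cap\Lambda_0)$.
\end{lem}

\begin{proof}
Choose an effective divisor $N$ with $\Lambda_0(-N)\subset\Lambda\subset\Lambda_0(N)$ and $H^0(\Lambda_0(-N))=0$. The sum of residues $\sum_P\Res_PQ$ defines a nondegenerate quadratic form on the finite-dimensional space $\Lambda_0(N)/\Lambda_0(-N)$. This space has dimension $2\rho$, where $\rho=\dim U\cdot\deg N$ is even. Consider its subspaces
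\[
L_1=H^0(\Lambda_0(N)),\qquad L_2=\Lambda_0/\Lambda_0(-N),\qquad L_3=\Lambda/\Lambda_0(-N).
\]
The form vanishes on $L_1$ by the residue theorem, and on $L_2$ and $L_3$ by unimodularity. All three have dimension $\rho$, because $\chi(\Lambda)=\chi(\Lambda_0)=0$ and $H^1(\Lambda_0(N))=0$.

In any characteristic, such subspaces fall into two families, and two of them belong to the same family if and only if their intersection has even codimension in each \cite[Chapter III]{Ch}. Hence the sum of the three pairwise codimensions is even. We have $L_1\cap L_2=H^0(\Lambda_0)$ and $L_1\cap L_3=H^0(\Lambda)$, and the codimension of $L_2\cap L_3$ in $L_3$ is the length in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-parity}]
After an automorphism of $\PP^1$, we may assume that $f$ is unramified over $\infty$. Put $K=k(C)$ and $E=K^4$. Let $C'$ be the curve with function field $E$, and let $\Phi:C\rightarrow C'$ be the natural morphism. The field isomorphism $h\mapsto h^4$ carries $f$ to $\phi=f^4\in E$, a point $P$ to $P'=\Phi(P)$, and $D$ to a divisor $D'$ on $C'$. The differential $d\phi\in\Omega_{E/k}$ has divisor $2D'$.

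The elements $1,f,f^2,f^3$ form a basis of $K$ over $E$. Define a quadratic form on $K$ by
\[
Q(h_0+h_1f+h_2f^2+h_3f^3)=(h_0h_3+h_1h_2)\,d\phi.
\]
Rewriting an element in powers of $f+c$, for $c\in k$, changes its coordinates to
\[
(h_0+ch_1+c^2h_2+c^3h_3,\quad h_1+c^2h_3,\quad h_2+ch_3,\quad h_3).
\]
This preserves $h_0h_3+h_1h_2$. Hence $Q$ is unchanged when $f$ is replaced by $f+c$.

Consider the two bundles on $C'$ with generic fiber $K$:
\[
\Lambda=\Phi_*\OO_C(D),\qquad\Lambda_0=\bigoplus_{i=0}^3\OO_{C'}(D')\,f^i.
\]
The bundle $\Lambda_0$ is unimodular, and it is also unchanged by $f\mapsto f+c$. The number $h^0(\Lambda_0)$ is divisible by $4$, whereas $h^0(\Lambda)=h^0(\theta)$. We now compare the bundles at each point.

Let $P$ be a pole of $f$. Then $v_P(h_if^i)=4v_{P'}(h_i)-i$, and these valuations are distinct modulo $4$. Both stalks are therefore defined by the conditions $v_{P'}(h_i)\ge1$ for all $i$, so they coincide.

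Let $P$ be any other point, and put $e=e_P$ and $\epsilon=(e-1)/2$. We may assume that $f(P)=0$. Then $v_P(h_if^i)=4v_{P'}(h_i)+ie$, and these valuations are again distinct modulo $4$. Consequently
\[
\Lambda_{0,P'}=\bigoplus_i\mm_{P'}^{-\epsilon}f^i,\qquad
\Lambda_{P'}=\bigoplus_i\mm_{P'}^{-a_i}f^i,\qquad
a_i=\Big\lfloor\frac{(2i+1)e-1}{8}\Big\rfloor.
\]
Since $e$ is odd, we have $a_0+a_3=a_1+a_2=e-1=v_{P'}(d\phi)$. Thus $\Lambda$ is unimodular. The length of $\Lambda/(\Lambda\cap\Lambda_0)$ at $P'$ is
\[
|a_0-\epsilon|+|a_1-\epsilon|\equiv\Big\lfloor\frac{e-1}8\Big\rfloor+\Big\lfloor\frac{3e-1}8\Big\rfloor\equiv\frac{e^2-1}8\pmod2.
\]
Indeed, the parities of the last two expressions depend only on $e$ modulo $8$, and both equal $0,1,1,0$ for $e=1,3,5,7$. The theorem follows from Lemma \ref{lem-mumford}.
\end{proof}

\subsection{Surfaces}\label{sec-surface}

\begin{para}
Let $X\subset\PP^4$ be a smooth complete intersection of a quadric and a sextic, with hyperplane class $h$. We have $h^2=12$, $K_X=3h$, and $H^1(X,\OO(j))=0$ for all $j$. Also $h^0(K_X)=35-5=30$. Riemann--Roch gives
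\begin{equation}\label{eq-chi}
\chi(X,\OO(j))=31+6j(j-3),
\end{equation}
which is odd for every $j$.

Deligne's Noether--Lefschetz theorem \cite[Expos\'e XIX]{SGA7} holds in every characteristic; see also \cite[\S1.1]{Ji}. It shows that $\Pic(X)=\ZZ h$ when $k$ is uncountable and $X$ is very general.
\end{para}

\begin{prop}\label{prop-surface}
If $\Pic(X)=\ZZ h$, then $X$ admits no finite tame morphism to $\PP^2$. In fact, it admits no finite separable morphism to $\PP^2$ which is tame at the generic points of the branch curve.
\end{prop}

\begin{proof}
Suppose that $f$ is such a morphism, and write $H=mh$ for the pullback of a line. Let $R_i$ be the reduced components of the ramification divisor, with odd indices $e_i$. The formula $\sum_i(e_i-1)R_i\sim K_X+3H$ shows that $m$ is odd and that
\[
\sum_i\frac{e_i-1}2\,R_i-H\sim jh,\qquad j=\frac{m+3}2.
\]

By Abhyankar's lemma, $f$ is \'etale locally of the form $(s,t)\mapsto(s^e,t)$ over the smooth points of the branch curve. A general line $\ell$ meets that curve transversally at smooth points. The curve $C=f^{-1}(\ell)$ is then smooth, and it is connected because it is ample. It meets each $R_i$ transversally. The cover $C\rightarrow\ell$ has index $e_i$ at the points of $C\cap R_i$ and is unramified elsewhere.

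It follows that
\[
\sum_{P\in C}\frac{e_P^2-1}8=\sum_i\frac{e_i^2-1}8\,(R_i\cdot H).
\]
This number is even, because all intersection numbers on $X$ are divisible by $12$.

On the other hand, the theta characteristic of $C\rightarrow\ell$ is $\theta=\OO_C(j)$. Since $j-m=3-j$, the restriction sequence and Serre duality give
\[
h^0(\theta)=h^0(X,\OO(j))-h^0(X,\OO(3-j))
=h^0(X,\OO(j))-h^2(X,\OO(j)).
\]
This is congruent to $\chi(X,\OO(j))$ modulo $2$, so it is odd by \eqref{eq-chi}. We have contradicted Theorem \ref{thm-parity}.
\end{proof}

\part{Curves}

\section{Statements}\label{sec-statements}

We recall projective structures in \S\ref{sec-structures}, define their invariants in \S\ref{sec-invariants}, and state the two main results in \S\ref{sec-criterion}.

In Part 2, $k$ is an arbitrary field of characteristic two, and $C$ is a smooth projective geometrically connected curve over $k$. A morphism $C\rightarrow\PP^1$ is \emph{tame} if it is finite and separable, and its ramification indices at geometric points are odd.

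\subsection{Projective structures}\label{sec-structures}

\begin{para}\label{para-notation}
Put $K=k(C)$ and $E=kK^4$. The field $E$ is the function field of the second Frobenius twist $C'$, and the relative Frobenius $\Phi:C\rightarrow C'$ is a homeomorphism of degree $4$. For a closed point $P\in C$, write $P'=\Phi(P)$.

An element $t\in K$ is \emph{separating} if $dt\ne0$. In that case $1,t,t^2,t^3$ is a basis of $K$ over $E$. We call $t$ a \emph{coordinate at $P$} if $t\in\OO_P$ and $dt$ generates $\Omega_{C/k}$ at $P$. The same four elements then form a basis of $\OO_P$ over $\OO_{P'}$.

We call $P$ \emph{separable} if $\kappa(P)/k$ is separable. The residue field of $P'$ is $k\,\kappa(P)^4$. Hence $\Phi_*[P]=[P']$ if $P$ is separable, and $\Phi_*[P]$ is an even multiple of $[P']$ otherwise. At a separable point, every uniformizer is a coordinate, and $v_P=4v_{P'}$ on $E$.
\end{para}

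\begin{para}
Let $f$ and $t$ be separating. Write $\tau=t^4$ and $f=f_0+f_1t+f_2t^2+f_3t^3$ with $f_i\in E$. Define
\[
S(f,t)=\frac{f_1f_3+f_2^2}{f_1^2+\tau f_3^2}\in E.
\]
The denominator equals $(df/dt)^2$. The quadratic differential $S(f,t)\,dt^2$ is the square of the symbol introduced by Sugiyama and Yasuda \cite{SY}. We use two of its properties, which are proved over any field in \cite[Theorem 4.7]{KLW}:
\begin{enumerate}
\item[(S1)] $S(f,t)\,dt^2=S(f,u)\,du^2+S(u,t)\,dt^2$ for all separating $f$, $t$, $u$;
\item[(S2)] $S(f,t)=0$ if and only if $f$ and $t$ lie in the same orbit of $\Gamma=\PGL_2(E)$.
\end{enumerate}
The orbit $\Gamma f$ contains $f+h$ for every $h\in E$, as well as every odd power of $f$.
\end{para}

\begin{para}
A \emph{rational projective structure} $\sigma$ is a family of elements $\sigma_t\in E$, indexed by the separating elements $t$, such that
\[
\sigma_t\,dt^2=\sigma_u\,du^2+S(u,t)\,dt^2.
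\]
By (S1), any one member of the family can be prescribed freely, and it determines the others.

We say that $\sigma$ is \emph{regular at $P$} if $\sigma_t\in\OO_{P'}$ for a coordinate $t$ at $P$. This does not depend on $t$, because $S(u,t)\in\OO_{P'}$ and $(du/dt)^2\in\OO_{P'}^\times$ for any two coordinates. Regularity can be checked over $\bar k$. A \emph{projective structure} is a rational projective structure which is regular everywhere. Over an algebraically closed field, these are the Frobenius-projective structures of level two studied by Hoshi \cite{Ho}.

Two projective structures differ by a section of the line bundle $\Theta$ on $C'$ which is locally generated by $dt^2$, for $t$ a coordinate. This bundle is the canonical theta characteristic of $C'$.

A separating function $f$ is \emph{adapted} to $\sigma$ if $\sigma_f=0$, or equivalently if $S(f,t)=\sigma_t$. By (S2), the adapted functions form one $\Gamma$-orbit, if there are any. The next lemma is contained in \cite[\S5]{KLW} when $k$ is perfect.
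\end{para}

\begin{lem}\label{lem-local}
Let $f$ be adapted to a rational projective structure $\sigma$.
\begin{enumerate}
\item If $f$ has odd ramification index at the geometric points over $P$, then $\sigma$ is regular at $P$.
\item Suppose that $P$ is separable, $\sigma$ is regular at $P$, and $f\in\OO_P$. Then there exists $h\in\OO_{P'}$ such that $v_P(f+h)$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we may assume that $k=\bar k$. Applying an element of $\PGL_2(k)$, we arrange that $v_P(f)\equiv1\pmod4$. Multiplying by a fourth power then gives a uniformizer $u\in\Gamma f$, and $\sigma_u=0$.

For (2), expand $f=\sum f_it^i$ in a uniformizer $t$, and take $h=f_0$. The valuations of the terms $f_it^i$ are distinct modulo $4$. If $v_P(f+h)$ were even, the term $f_2t^2$ would have smaller valuation than $f_1t$ and $f_3t^3$. This means that $v_{P'}(f_1)>v_{P'}(f_2)$ and $v_{P'}(f_3)\ge v_{P'}(f_2)$. The numerator of $S(f,t)$ would have valuation $2v_{P'}(f_2)$, and its denominator would have larger valuation. So $\sigma_t$ would have a pole.
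\end{proof}

\subsection{Two invariants}\label{sec-invariants}

\begin{para}
Let $\sigma$ be a projective structure. Consider the conic in $\PP(K/E)$ defined by
\begin{equation}\label{eq-conic}
f_1f_3+f_2^2+\sigma_t\,(f_1^2+\tau f_3^2)=0.
\end{equation}
For separating $f$, the left-hand side equals $(df/dt)^4\sigma_f$. Hence the conic does not depend on $t$. If $t$ is a coordinate at $P$, the equation defines a smooth conic over $\OO_{P'}$. We thus obtain a class
\[
\beta(\sigma)\in\Br(C')\subset\Br(E).
\]

A nonzero solution of \eqref{eq-conic} is separating, since $df=0$ forces $f_1=f_3=0$ and then $f_2=0$. Therefore \emph{$\beta(\sigma)=0$ if and only if $\sigma$ has an adapted function}.

If $k$ is perfect, extracting fourth roots identifies $E$ with $K$. The conics \eqref{eq-conic} then become the generic fibers of the conic bundles of \cite[Remark 4.8 and \S6]{KLW}.
\end{para}

\begin{para}
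Suppose that $\beta(\sigma)=0$. Choose an adapted function $f$, and put $U=E\oplus Ef\subset K$. The adapted functions are exactly the ratios $s_1/s_0$, where $(s_0,s_1)$ is a basis of $U$.

We call an $\OO_{P'}$-lattice in $U$ \emph{good} if it has a basis whose ratio is a coordinate at $P$.
\end{para}

\begin{lem}\label{lem-good}
At each closed point $P$, good lattices exist and are unique up to multiplication by $E^\times$. The ratio of any basis of a good lattice defines a morphism to $\PP^1$ which is \'etale at $P$.
\end{lem}

\begin{proof}
Let $t$ be a coordinate at $P$. The conic \eqref{eq-conic} is smooth over $\OO_{P'}$ and has an $E$-point, so it is isomorphic to $\PP^1$ over $\OO_{P'}$. On its special fiber, $f_1^2+\tau f_3^2$ vanishes at exactly one geometric point. As a projective line has at least three rational points, some $\OO_{P'}$-point avoids it. This point is represented by an adapted function which is a coordinate at $P$. Existence follows.

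For uniqueness, suppose that $u$ and $u_1=(au+b)/(cu+d)$ are both coordinates at $P$. Scale $a,b,c,d\in E$ so that they generate the unit ideal of $\OO_{P'}$. We must show that $ad+bc$ is a unit. We have
\begin{equation}\label{eq-mobius}
du_1/du=(ad+bc)/(cu+d)^2.
\end{equation}
If $ad+bc\in\mm_{P'}$, then $c^2u^2+d^2\in\mm_{P'}\OO_P$. Since $1,u,u^2,u^3$ is a basis of $\OO_P$, this gives $c,d\in\mm_{P'}$. Then $au+b=u_1(cu+d)$ lies in $\mm_{P'}\OO_P$, so $a,b\in\mm_{P'}$ as well. This is a contradiction.

Finally, suppose that $u$ is a coordinate at $P$ and that $a,b,c,d\in\OO_{P'}$ have unit determinant. One of $au+b$ and $cu+d$ is then a unit at $P$. By \eqref{eq-mobius}, one of $u_1$ and $u_1^{-1}$ is a coordinate at $P$.
\end{proof}

\begin{para}
The lattice $\OO_{P'}\oplus\OO_{P'}f$ is good whenever $f:C\rightarrow\PP^1$ is \'etale at $P$. By Lemma \ref{lem-good}, there is a vector bundle $V$ on $C'$ with generic fiber $U$ whose stalks are all good. It is unique up to twisting by a divisor. We define
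\[
\delta(\sigma)=[\det V]\in\Pic(C')/2.
\]
Replacing $f$ by $s_1/s_0$ replaces $U$ by $s_0^{-1}U$, and multiplication by $s_0^{-1}$ preserves good lattices. So $\delta(\sigma)$ does not depend on $f$.
\end{para}

\subsection{The criterion}\label{sec-criterion}

\begin{thm}\label{thm-criterion}
The following conditions are equivalent:
\begin{enumerate}
\item $C$ admits a tame morphism to $\PP^1_k$;
\item there is a projective structure $\sigma$ such that $\beta(\sigma)=0$ and $\delta(\sigma)$ lies in the image of $\Phi_*:\Pic(C)\rightarrow\Pic(C')/2$.
\end{enumerate}
\end{thm}

\begin{para}
The next result shows that $\beta(\sigma)$ depends on $\sigma$, so that condition (2) cannot be tested on one arbitrarily chosen structure.

For $a\in E$ and $b\in E^\times$, let $[a,b)\in\Br(E)$ denote the class of the conic $X^2+XY+aY^2=bZ^2$. It vanishes if and only if $b$ is a norm from $E[w]/(w^2+w+a)$.
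\end{para}

\begin{thm}\label{thm-classes}
Let $k$ be perfect.
\begin{enumerate}
\item The projective structures on the genus two curve $y^2+y=x^3+x^{-1}$ are the structures $\sigma^c$, for $c\in k$, defined by $\sigma^c_x=x^4+x^{-4}+c$. They satisfy
\[
\beta(\sigma^c)=[c,x^4).
\]
\item If $k$ is the perfect closure of $\FF_2(z)$, then these classes are pairwise distinct for $c=0,z,z^3,z^5,\dots$.
\item On a curve of genus at most one, $\beta(\sigma)$ does not depend on $\sigma$.
\end{enumerate}
\end{thm}

\section{Proofs}\label{sec-proofs}

The two implications of Theorem \ref{thm-criterion} are proved in \S\ref{sec-necessity} and \S\ref{sec-sufficiency}. In \S\ref{sec-brauer}, we compute Brauer classes and prove Theorem \ref{thm-classes}.

\subsection{Necessity}\label{sec-necessity}

\begin{lem}\label{lem-separable}
The ramification points of a tame morphism $f:C\rightarrow\PP^1$ are separable.
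\end{lem}

\begin{proof}
Let $P$ be a ramification point. Replacing $f$ by $f^{-1}$ if necessary, we assume that $f\in\OO_P$. The geometric points over $P$ are conjugate, so they have a common odd index $e\ge3$. Let $g\in\OO_P$ be the Hasse derivative of $f$ of order $e-1$ with respect to a coordinate at $P$. Since $\binom e{e-1}$ is odd, $g$ has a simple zero at each geometric point over $P$. Hence $P$ is geometrically reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}, $(1)\Rightarrow(2)$]
Let $f$ be tame, and define $\sigma$ by $\sigma_f=0$. By Lemma \ref{lem-local}(1), $\sigma$ is a projective structure. It has an adapted function, so $\beta(\sigma)=0$.

We may choose $V$ equal to $\OO_{C'}\oplus\OO_{C'}f$ away from the images of the ramification points. Then $\det V$ is represented by a divisor supported on those images. By Lemma \ref{lem-separable} and \S\ref{para-notation}, this divisor is in the image of $\Phi_*$.
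\end{proof}

\subsection{Sufficiency}\label{sec-sufficiency}

\begin{para}
Over a finite field, condition (1) always holds \cite[Theorem 1.2]{KLW}. We therefore assume that $k$ is infinite, and fix $\sigma$ as in condition (2).

The hypothesis on $\delta(\sigma)$ lets us move all ramification to separable points. There it can be made tame by adding a function from $E$. To create enough room for this correction we cube the function first, a device due to Sugiyama and Yasuda (see \cite[Lemma 5.4]{KLW}).
\end{para}

\begin{lem}\label{lem-move}
There is a function adapted to $\sigma$ whose ramification points are all separable.
\end{lem}

\begin{proof}
The pushforward of an inseparable point is an even divisor. After twisting $V$, we may thus assume that $\det V\cong\OO(\Phi_*D)$, where $D$ is supported on separable points. Choose a nonempty finite set $\Sigma$ of separable points containing the support of $D$.

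The curve $C'\setminus\Phi(\Sigma)$ is affine, and $\det V$ is trivial on it. A vector bundle with trivial determinant over a Dedekind domain is free. By Lemma \ref{lem-good}, the ratio of a basis of $V$ over this open set is \'etale outside $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}, $(2)\Rightarrow(1)$]
Choose $f$ as in Lemma \ref{lem-move}, and let $\Sigma$ be its set of ramification points. As $k$ is infinite, we may apply an element of $\PGL_2(k)$ so that $f$ is \'etale over $0$ and $\infty$. Its divisors of zeros and poles, $D_0$ and $D_\infty$, are then reduced and consist of separable points. Both have degree $d=\deg f$. For $P\in\Sigma$, put $n_P=v_P(df)$.

Let $j$ be a positive integer and put $m=4j+1$. Choose $c\in k^\times$ different from $f(P)^m$ for all $P\in\Sigma$. The function
\[
g=(f^m+c)^3
\]
belongs to $\Gamma f$, so it is adapted to $\sigma$. Its differential is $dg=(f^m+c)^2f^{m-1}df$.

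Let $P\in\Sigma$. Then $g\in\OO_P$ and $v_P(dg)=n_P$. By Lemma \ref{lem-local}(2), there is $h_P\in\OO_{P'}$ such that $v_P(g+h_P)$ is odd. Differentiating shows that this valuation equals $n_P+1$.

The divisor $3j\,\Phi_*D_\infty-(j+1)\,\Phi_*D_0$ on $C'$ has degree $(2j-1)d$, and its support is disjoint from $\Phi(\Sigma)$. The integers $n_P$ do not depend on $j$. For $j$ large, Riemann--Roch therefore provides a function
\[
h\in H^0\big(C',\OO(3j\,\Phi_*D_\infty-(j+1)\,\Phi_*D_0)\big)
\]
such that $h\equiv h_P\pmod{\mm_{P'}^{n_P+1}}$ for all $P\in\Sigma$.

We claim that $g+h$ is tame. We check this at each geometric point.
\begin{enumerate}
\item At a point over $P\in\Sigma$, the function $g+h$ vanishes to the odd order $n_P+1$.
\item At a pole of $f$, the function $g$ has a pole of order $3m=12j+3$, whereas $h$ has a pole of order at most $12j$. The index is $3m$.
\item At a zero of $f$, the function $g+c^3$ vanishes to order $m=4j+1$, whereas $h$ vanishes to order at least $4j+4$. The index is $m$.
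\item A zero of $f^m+c$ is simple, by the choice of $c$. So $g$ has a triple zero there. The function $h$ is regular at this point and differs from its value by a function of order at least $4$. The index is $3$.
\item At any other point, $g+h$ is regular and $d(g+h)=dg$ does not vanish. The index is $1$.
\end{enumerate}
All these indices are odd.
\end{proof}

\subsection{Brauer classes}\label{sec-brauer}

\begin{para}
Let $b=\sigma_t$ be nonzero. Multiplying \eqref{eq-conic} by $b$ transforms it into
\[
(bf_1)^2+(bf_1)f_3+b^2\tau f_3^2=bf_2^2.
\]
Consequently
\begin{equation}\label{eq-symbol}
\beta(\sigma)=[b^2\tau,b).
\end{equation}

We shall also use the additive homomorphism $\lambda:\Omega_{E/\FF_2}\rightarrow\Br(E)$ which sends $a\,db/b$ to $[a,b)$. It vanishes on exact forms, and $[a^2,b)=[a,b)$; see \cite[\S9.2]{GS}. In these terms, \eqref{eq-symbol} reads $\beta(\sigma)=\lambda(\tau b\,db)$.
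\end{para}

\begin{proof}[Proof of Theorem \ref{thm-classes}]
(1) The function $x$ is a coordinate except at its unique zero and its unique pole. At these two points, $y$ has poles of orders $1$ and $3$. The curve has genus two and $dx$ is a regular differential.

Put $\tau=x^4$ and $r=x^3+x^{-1}$. From $y^2+y=r$ we obtain
\[
y=y^4+r^2+r=y^4+(\tau+\tau^{-1})\,x^2+(1+\tau^{-1})\,x^3.
\]
It follows that
\[
S(y,x)=\frac{(\tau+\tau^{-1})^2}{\tau\,(1+\tau^{-1})^2}=\tau+\tau^{-1}.
\]
Thus $y$ is adapted to $\sigma^0$. The structure $\sigma^0$ is visibly regular wherever $x$ is a coordinate. It is regular at the two remaining points by Lemma \ref{lem-local}(1). So it is a projective structure, and $\beta(\sigma^0)=0$.

The bundle $\Theta$ has degree one on a curve of genus two, so its sections are the multiples of $dx^2$. Hence the $\sigma^c$ are exactly the projective structures.

Since $k$ is perfect, $dc=0$. With $b_0=\tau+\tau^{-1}$, we find
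\[
\beta(\sigma^c)-\beta(\sigma^0)=\lambda(c\tau\,db_0)=[c\tau^2,\tau)+[c,\tau).
\]
The first term equals $[\sqrt c\,\tau,\tau)=\lambda(d(\sqrt c\,\tau))$, which is zero.

(2) By additivity, it suffices to prove that $[c(z),\tau)\ne0$ for every nonzero polynomial $c(z)\in\FF_2[z]$ of odd degree. Put $F=\FF_2(x^4,y^4)$ and $z_i=z^{1/2^i}$. Then $E$ is the union of the rational function fields $F(z_i)$. If the class vanishes over $E$, it vanishes over some $F(z_i)$, where it equals $[c(z_i),\tau)$.

In that case $\tau$ is a norm from the extension of $F(z_i)$ defined by $w^2+w=c(z_i)$. This extension is totally ramified at $z_i=\infty$, with residue field $F$. At such a place, a unit which is a norm has square residue. So $\tau$ is a square in $F$. Equivalently, $x$ is a square in $\FF_2(x,y)$, which contradicts $dx\ne0$.

(3) If $C$ has genus zero or is ordinary of genus one, then $H^0(C',\Theta)=0$, so there is at most one projective structure. Otherwise $C$ is supersingular of genus one. The group $\Pic^0(C'_{\bar k})$ is then uniquely $2$-divisible, so its first Galois cohomology group has no $2$-primary part. The same holds for its quotient $H^1(k,\Pic(C'_{\bar k}))$, and for $\Br(k)$ because $k$ is perfect. The exact sequence
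\[
\Br(k)\rightarrow\Br(C')\rightarrow H^1(k,\Pic(C'_{\bar k}))
\]
now shows that $\Br(C')$ has no $2$-torsion. Hence $\beta(\sigma)=0$ for every $\sigma$.
\end{proof}

\begin{eg}\label{eg-elliptic}
We show that the condition on $\delta$ cannot be omitted from Theorem \ref{thm-criterion}. Suppose that $a\in k$ is not a square, and let $C$ be the ordinary elliptic curve
\[
y^2+xy=x^3+a.
\]
Its canonical bundle is trivial. In particular it is a square, so the obstruction of Schr\"oer, as stated in \cite[Proposition 3.1]{KLW}, vanishes.

Put $\tau=x^4$, and define $\sigma$ by $\sigma_x=b=1+a/\tau$. This structure is regular away from $x=0$ and $x=\infty$. Over $\bar k$, the function $w=(y+\sqrt a)/x$ satisfies $w^2+w=x+\sqrt a/x$ and has simple poles at these two points. Expanding as in the previous proof gives
\[
w=w^4+x+b\,x^2+(\sqrt a/\tau)\,x^3,\qquad S(w,x)=b+\frac{\sqrt a}{\tau+a}.
\]
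The quadratic differential $dx^2/(\tau+a)$ is regular at both points. By Lemma \ref{lem-local}(1), $\sigma$ is therefore a projective structure.

The element $\zeta=(y/x)^4+a^2/\tau$ of $E$ satisfies $\zeta^2+\zeta=\tau+a^2/\tau=b^2\tau$. So $\beta(\sigma)=0$ by \eqref{eq-symbol}.

Nevertheless, $C$ has no tame morphism to $\PP^1_k$. If $f$ were one, Lemma \ref{lem-separable} would give $\dv(df)=2D$ for a divisor $D$ defined over $k$. The class of $D$ is killed by $2$. It is nonzero, because an ordinary curve has no nonzero exact regular differential. But the only point of order two is $(0,\sqrt a)$, which is not defined over $k$.
\end{eg}

\end{document}
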